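# Dimension theory without unrestricted additivity, and the Goodearl–Wehrung refinement problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodearl and Wehrung proved that the dimension range of an espalier is a continuous dimension scale, and asked to what extent their axiom of unrestricted additivity can be removed. We remove it, and also weaken their refinement axiom to its two-term case: the quotient by the additive closure of the given equivalence relation is still a continuous dimension scale. We then answer their common refinement problem negatively, and show that a pre-espalier need not extend to an espalier. The counterexamples come from an orthomodular space, constructed in ZFC, that has maximal orthogonal families of different cardinalities.

## 1. Introduction

### The known results

Let $(L,\le)$ be a poset with a binary relation $\perp$ and an equivalence relation $\sim$. Write $a\oplus b$ for $a\vee b$ when $a\perp b$. A family is *orthogonal* if it is bounded above and all its finite subsums are defined. Its sum is then its join. Goodearl and Wehrung [GW] call $L$ an *espalier* if the following hold.

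- **(L1)** Every nonempty subset has an infimum.
- **(L2)** $\perp$ is symmetric; $a\perp0$; $a\perp a$ implies $a=0$; and $a\le b\perp c$ implies $a\perp c$. If $\{a,b,c\}$ is bounded, $a\perp b$ and $a\vee b\perp c$, then $a\perp b\vee c$.
- **(L3)** If $a\le b$, then $b=a\oplus x$ for some $x$.
- **(L4)** An element orthogonal to all finite subsums of an orthogonal family is orthogonal to its sum.
- **(L5)** $a\sim0$ implies $a=0$.
- **(L6)** If $a\sim\bigoplus_i b_i$, then $a=\bigoplus_i a_i$ with $a_i\sim b_i$.
- **(L7)** If $(a_i)$ and $(b_i)$ are orthogonal and $a_i\sim b_i$ for all $i$, then $\bigoplus a_i\sim\bigoplus b_i$.
- **(L8)** If $(a\wedge b)\oplus x=a$ and $b\oplus y=a\vee b$, then $x\sim y$.

Their main result [GW, Theorems A and C] is that $L/{\sim}$ is a *continuous dimension scale* (the definition is recalled in §2.5). These scales are, up to isomorphism, the lower subsets of the monoids
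$$C(\Omega_{\rm I},\mathbb Z_\gamma)\times C(\Omega_{\rm II},\mathbb R_\gamma)\times C(\Omega_{\rm III},\mathbf 2_\gamma).\tag{1}$$
Here the $\Omega$'s are extremally disconnected compact Hausdorff spaces. The monoids $\mathbb Z_\gamma,\mathbb R_\gamma,\mathbf 2_\gamma$ arise from $\mathbb Z^+,\mathbb R^+,\{0\}$ by adjoining the $\aleph_\xi$ for $\xi\le\gamma$.

This completed the theories of Loomis [L] and Maeda [M]. Foulis and Pulmannová [FP] later obtained a type decomposition for generalized effect algebras, still assuming (L7).

In [GW, §5-5] the authors note that (L7) is often hard to verify, and ask to what extent it can be removed. They call a structure satisfying the other axioms a *pre-espalier*. They propose to extend it to an espalier by setting $x\sim^*y$ when $x=\bigoplus x_i$ and $y=\bigoplus y_i$ with $x_i\sim y_i$. Transitivity of $\sim^*$ leads to their concluding problem.

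> **Problem.** In a pre-espalier, suppose $\bigoplus_i x_i=\bigoplus_j y_j$. Are there decompositions $x_i=\bigoplus_j u_{ij}$ and $y_j=\bigoplus_i v_{ij}$ with $u_{ij}\sim v_{ij}$?

They obtain such refinements for Boolean algebras and for meet-continuous complemented modular lattices [GW, §§5-1, 5-2]. I know of no later work that removes (L7) or settles the Problem.

### The new results

Let **(L6₂)** be the two-term case of (L6).

**Theorem 1.** *Suppose $(L,\le,\perp,\sim)$ satisfies* (L1)–(L5), (L6₂) *and* (L8). *Let $\approx$ be the least equivalence relation that contains $\sim$ and satisfies* (L7). *Then $\approx$ satisfies* (L5) *and* (L6₂), *and $L/{\approx}$ is a continuous dimension scale. Thus $L/{\approx}$ is isomorphic to a lower subset of a monoid* (1).

For an espalier, $\approx$ equals $\sim$, so this contains the theorem of [GW]. In general, $L\to L/{\approx}$ is the universal $\sim$-invariant, unrestrictedly additive dimension function.

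The hypotheses on $\sim$ are preserved by joins of equivalence relations, and by joining with the orbit relation of any group of automorphisms of $(L,\le,\perp)$. So Theorem 1 describes, for example, the projections of any AW\*-algebra modulo the additive closure of Murray–von Neumann equivalence and an arbitrary group action.

A vector space $W$ with an anisotropic symmetric bilinear form is *orthomodular* if $W=U+U^\perp$ for every *closed* subspace $U=U^{\perp\perp}$.

**Theorem 2.** *For every infinite cardinal $\kappa$ there is an infinite-dimensional orthomodular space, over a field of characteristic $0$, with the following property. In each infinite-dimensional closed subspace, the cardinalities of the maximal orthogonal families of nonzero vectors are exactly the infinite cardinals $\le\kappa$.*

In particular, the equicardinality of orthogonal bases asserted for orthomatroids in [B, §2] fails in infinite rank.

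**Theorem 3.**

(a) *The Problem has a negative answer, even for an espalier and two families of atoms.*

(b) *There is a pre-espalier in which $\sim^*$ is not transitive and no equivalence relation containing $\sim$ defines an espalier. In it, $\approx$ fails* (L6) *for a countable family.*

So Theorem 1 cannot be obtained by enlarging $\sim$ and applying [GW], and (L6₂) in its conclusion cannot be strengthened even to countable families.

Neither (L8) nor (L6₂) can be dropped from its hypotheses. For (L8), take equality on the six-element orthomodular lattice. For (L6₂), classify the subsets $A\subseteq\omega$ by $\min(|A|,2)$. Both examples satisfy (L7) and all the other hypotheses, and both quotients lack refinement.

**Sources of ideas.** The exhaustion, comparability and absorption arguments in §2 are classical [L, M, GW]. Lemma 2.1(c) and the use of a minimal cardinal in Lemma 2.13 follow [GW]. The main new step is §2.3. Section 3 combines Keller's type argument [K, GK] with a variant of Hechler forcing and the standard homogeneity argument for definable sets [J]. Ozawa [O] used cardinal collapse to obtain nonunique dimensions for AW\*-algebras, where the effect depends on a large centre.

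## 2. Proof of Theorem 1

A *complement* of $a$ in $b$ is an $x$ with $a\oplus x=b$. A *copy* of $a$ is an element $\approx a$. Write $a\preceq b$ if $b$ majorizes a copy of $a$.

We use the following elementary consequences of (L1)–(L4) freely (see [GW, §4-1] or [M]). Orthogonal sums can be regrouped arbitrarily. Orthogonality in $[0,a]$ has finite character, so Zorn's lemma gives maximal orthogonal families. In a continuous well-ordered chain, complements of the successive terms form an orthogonal family, whose sum is a complement of the first term in the last.

The relation "both zero or both nonzero" contains $\sim$ and satisfies (L7). Hence $\approx$ satisfies (L5).

### 2.1 Exchange

**Lemma 2.1.**

(a) *If $a\oplus b=a\oplus b'$, then $b\sim b'$.*

(b) *If $x\le a\oplus b$ and $x\wedge a=0$, then $x\preceq b$.*

(c) *The Problem has a positive answer for two-term sums.*

(d) *If $a\sim b$ and $(a_n)_{n<\omega}$ is orthogonal in $[0,a]$, there is an orthogonal sequence $(b_n)$ in $[0,b]$ with $b_n\sim a_n$.*

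*Proof.* (a) is a case of (L8).

(b) Write $a\vee x=a\oplus y$ and $a\oplus b=a\oplus y\oplus y'$. Then $x\sim y$ and $y\oplus y'\sim b$. Apply (L6₂).

(c) Let $a\oplus a'=b\oplus b'=(a\vee b)\oplus w$. Write $a=(a\wedge b)\oplus u$, $b=(a\wedge b)\oplus v$ and $a\vee b=b\oplus u'=a\oplus v'$. Then $u\sim u'$, $v\sim v'$, $a'\sim v'\oplus w$ and $b'\sim u'\oplus w$. Split $a'$ and $b'$ by (L6₂).

(d) Split off $b_0,b_1,\dots$ successively by (L6₂). ∎

The join of all equivalence relations contained in $\approx$ that satisfy (L6₂) again satisfies (L6₂). **Replace $\sim$ by this join.** This changes neither the hypotheses nor $\approx$, and it gives the following principle.

> **(Max)** Let $\tau\subseteq{\approx}$ be symmetric. Suppose that whenever $a\mathrel\tau b_1\oplus b_2$, we can write $a=a_1\oplus a_2$ with $a_i$ joined to $b_i$ by finitely many $\tau$- and $\sim$-steps. Then $\tau\subseteq{\sim}$.

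Indeed, the equivalence relation generated by $\tau$ and $\sim$ then satisfies (L6₂). By Lemma 2.1(c) and (L6₂), (Max) applies to the set of pairs $(a_1\oplus a_2,b_1\oplus b_2)$ with $a_i\sim b_i$. So **$\sim$ is now finitely additive.**

For an orthogonal family $(y_j)_{j<\lambda}$ indexed by an ordinal, put $Y_{[\alpha,\beta)}=\bigoplus_{\alpha\le j<\beta}y_j$, $Y_\beta=Y_{[0,\beta)}$ and $Y=Y_\lambda$. We use the same convention for other letters.

**Lemma 2.2.** *Let $c\oplus d=\bigoplus_{j<\lambda}y_j$. There are decompositions $y_j=p_j\oplus r_j$ and an orthogonal family $(q_j)$ such that*
$$q_j\sim r_j,\qquad c\vee R_\alpha=c\vee Y_\alpha=c\oplus Q_\alpha\quad(\alpha\le\lambda).$$
*Moreover $d\sim Q\approx R$, and $P\sim c'$ for some $c'\le c$.*

*Proof.* Put $p_j=y_j\wedge(c\vee Y_j)$. Let $r_j$ be a complement of $p_j$ in $y_j$, and $q_j$ a complement of $c\vee Y_j$ in $c\vee Y_{j+1}$. Then $q_j\sim r_j$ by (L8), and the displayed equalities follow by induction. Lemma 2.1(a) gives $d\sim Q$. Finally $R\oplus P=c\vee R$, so by (L8), $P$ is $\sim$-equivalent to a complement of $c\wedge R$ in $c$. ∎

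In particular:

$$\text{if } d\le\bigoplus y_j,\text{ then } d\approx\bigoplus r_j\text{ for some } r_j\le y_j.\tag{2}$$

Consider the pairs $a\approx b$ such that every element below either has a copy below the other. They form an equivalence relation containing $\sim$, which satisfies (L7) by (2). It therefore equals $\approx$. Thus **$\preceq$ is transitive.**

### 2.2 Central decomposition

Call two elements *unrelated* if they have no common nonzero $\preceq$-lower bound. For $X\subseteq L$, let $X^\#$ be the set of elements unrelated to every member of $X$. The sets $X^\#$ are the pseudocomplements in the frame of nonempty $\preceq$-lower sets. They therefore form a complete Boolean algebra $B$, with $\neg h=h^\#$ and with intersections as meets. By (2), each $h\in B$ is closed under orthogonal sums. Put $\operatorname{cc}(a)=\{a\}^{\#\#}$.

**Lemma 2.3.**

(a) *For $h\in B$ and $a\in L$ there is a largest element $ha$ of $h$ below $a$. Moreover $a=ha\oplus(\neg h)a$, and this is the only decomposition of $a$ into members of $h$ and $\neg h$.*

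(b) *The map $a\mapsto ha$ preserves orthogonal sums, $\sim$, $\approx$ and $\preceq$. Also $h(ka)=(h\wedge k)a$ and $\operatorname{cc}(ha)=h\wedge\operatorname{cc}(a)$. For disjoint $(h_i)$, we have $(\bigvee h_i)a=\bigoplus h_ia$.*

(c) *There is a largest $h$ with $ha\preceq b$, denoted $\|a\preceq b\|$. We have the* comparability *property $\|a\preceq b\|\vee\|b\preceq a\|=1$.*

*Proof.* (a) Let $u$ be the sum of a maximal orthogonal family of nonzero members of $h$ below $a$. Then $a=u\oplus v$ with $u\in h$ and $v\in\neg h$. Given any such decomposition and any $x\in h$ below $a$, write $u\vee x=u\oplus y$. Then $y\preceq x$ by (L8), and $y\preceq v$ by Lemma 2.1(b). So $y=0$ and $x\le u$. The same argument applies to $v$.

(b) Uniqueness in (a) gives preservation of sums and, with (L6₂), of $\sim$. Minimality of $\approx$ then gives preservation of $\approx$, and hence of $\preceq$. The next two formulas follow from (a) and the fact that $ha=0$ if and only if $h\wedge\operatorname{cc}(a)=0$. For disjoint $(h_i)$, the family $(h_ia)$ is orthogonal by (a). A complement of its sum in $(\bigvee h_i)a$ lies in every $\neg h_i$, so it is $0$.

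(c) Take a maximal disjoint family of nonzero $h_i$ with $h_ia\preceq b$, and add the relations $h_ia\preceq h_ib$. This gives the largest $h$. Next, a maximal pair of orthogonal families of nonzero, termwise $\approx$-equivalent elements gives $a=u\oplus x$ and $b=v\oplus y$, with $u\approx v$ and $x,y$ unrelated. For $h=\operatorname{cc}(y)$ we get $ha\preceq b$ and $(\neg h)b\preceq a$. ∎

### 2.3 Finite elements

Call $a$ *finite* if no orthogonal sequence $(a_n)_{n<\omega}$ in $[0,a]$ has a common nonzero $\preceq$-lower bound. Finiteness passes to smaller elements, and it is $\sim$-invariant by Lemma 2.1(d). Iterating (L6₂) shows:

$$\text{if } a=a'\oplus e\text{ is finite and }a'\sim a,\text{ then }e=0.\tag{3}$$

We do not yet know that finiteness is $\approx$-invariant. Our goal is to show that $\approx$ and $\sim$ agree on finite elements.

Say that an orthogonal family $(y_j)$ *spreads* $w$ if there are orthogonal sequences $(c_{nj})_{n<\omega}$ in $[0,y_j]$ such that $w\preceq\bigoplus_jc_{nj}$ for every $n$. The family is *thin* if it spreads no nonzero element.

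A family whose sum is finite is thin. Members of a thin family are finite, and its subfamilies are thin. By Lemma 2.1(d), thinness passes to termwise $\sim$-equivalent orthogonal families. By Lemma 2.2 and (L6₂):

$$\text{if all }y_j\text{ are finite and }0\ne x\le\bigoplus y_j,\text{ then }x\text{ majorizes a nonzero finite element.}\tag{4}$$

**Lemma 2.4.** *Let $\lambda$ be a limit ordinal and $(y_j)_{j<\lambda}$ orthogonal. Suppose that for every $\alpha<\lambda$,*
$$\operatorname{cc}(w)\le\bigvee_{\alpha<\beta<\lambda}\|w\preceq Y_{[\alpha,\beta)}\|.$$
*Then $(y_j)$ spreads $w$.*

*Proof.* For each $\alpha$, choose a partition $(k_{\alpha\beta})_{\alpha<\beta<\lambda}$ of $\operatorname{cc}(w)$, with zero parts allowed, such that $k_{\alpha\beta}\le\|w\preceq Y_{[\alpha,\beta)}\|$. For $s=(0=\alpha_0<\dots<\alpha_{n+1})$, put $k_s=\bigwedge_{i\le n}k_{\alpha_i\alpha_{i+1}}$. For fixed $n$, these $k_s$ partition $\operatorname{cc}(w)$. Let $h_{nj}$ be the join of those with $\alpha_n\le j<\alpha_{n+1}$.

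If $k_s\wedge k_{s'}\ne0$, then one of $s,s'$ extends the other. So for fixed $j$ the $h_{nj}$ are disjoint. Put $c_{nj}=h_{nj}y_j$. Then $\bigoplus_jc_{nj}\ge k_sY_{[\alpha_n,\alpha_{n+1})}\succeq k_sw$ for every $s$ of length $n+2$. Hence $w\preceq\bigoplus_jc_{nj}$. ∎

**Lemma 2.5.** *Suppose $z$ majorizes a nonzero finite element. Then $z$ has a* test element, *meaning a nonzero $w\le z$ with one of the following properties:*

(i) *$\operatorname{cc}(w)\wedge\operatorname{cc}(a)\le\|w\preceq a\|$ for all $a$;*

(ii) *$\operatorname{cc}(w)\wedge\|z\preceq w\oplus w'\|=0$ for some copy $w'$ of $w$ with $w\oplus w'\le z$.*

*For any test element $w$, if $z\approx p\oplus r$, then $\operatorname{cc}(w)\le\|w\preceq p\|\vee\|w\preceq r\|$.*

*Proof.* Let $0\ne f\le z$ be finite. Suppose first that some nonzero $w\le f$ majorizes no two orthogonal copies of a nonzero element. Given $a$, put $h=\operatorname{cc}(w)\wedge\operatorname{cc}(a)\wedge\|a\preceq w\|$, and write $hw=a'\oplus b$ with $a'\approx ha$. Then $a',b$ are unrelated and $\operatorname{cc}(b)\le h=\operatorname{cc}(a')$. So $b=0$ and $hw\approx ha$. Comparability now gives (i).

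Otherwise, a maximal orthogonal family of pairs of copies shows that every element below $f$ is a sum of two $\approx$-equivalent halves. Repeated halving gives an orthogonal sequence $(f_n)$ below $f$ with $\operatorname{cc}(f_n)=\operatorname{cc}(f)$. Since $f$ is finite, $h=\operatorname{cc}(f)\wedge\neg\|z\preceq f_n\|$ is nonzero for some $n$. Halving $hf_n=w\oplus w'$ gives (ii).

In case (i), the last assertion follows from $\operatorname{cc}(w)\le\operatorname{cc}(p)\vee\operatorname{cc}(r)$. In case (ii), let $k=\operatorname{cc}(w)\wedge\neg\|w\preceq p\|\wedge\neg\|w\preceq r\|$. By comparability $kz\preceq w\oplus w'$, so $k=0$. ∎

**Lemma 2.6.** *Let $\lambda$ be a limit ordinal and $(y_j)_{j<\lambda}$ thin. If $x\preceq Y_{[\alpha,\lambda)}$ for all $\alpha<\lambda$, then $x=0$.*

*Proof.* Suppose not. We may assume $0\neq x\le Y$. By (4), $x$ has a test element $w$. By Lemma 2.4 there are $\alpha<\lambda$ and $0\ne h\le\operatorname{cc}(w)$ such that
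$$h\wedge\|w\preceq Y_{[\alpha,\beta)}\|=0\qquad(\alpha<\beta<\lambda).\tag{5}$$
In case (i), this gives $hy_j=0$ for all $j\ge\alpha$. Then $hx=0$, although $hx\ge hw\ne0$.

In case (ii), construct recursively an orthogonal family $(w_j)_{\alpha\le j<\lambda}$ below $hw$ with $w_j\approx hy_j$. At stage $j$, write $hw=s\oplus\bigoplus_{\alpha\le i<j}w_i$. For $k=h\wedge\|s\preceq y_j\|$ we have $kw\preceq Y_{[\alpha,j+1)}$, so $k=0$ by (5). By comparability $hy_j\preceq s$, and we can choose $w_j\le s$. It follows that $hx\preceq hY_{[\alpha,\lambda)}\preceq w$, contradicting (ii). ∎

**Lemma 2.7.** *The sum of a thin family is finite.*

*Proof.* Let $(y_j)$ be thin, and suppose $\beta$ is least such that $Y_\beta$ is not finite. Choose an orthogonal sequence $(z_n)$ below $Y_\beta$ with $z_n\approx z_0\ne0$. By (4), $z_0$ has a test element $w$.

Fix $\alpha<\beta$. Apply Lemma 2.2 with $c=Y_\alpha$ and $d=Y_{[\alpha,\beta)}$ to the family consisting of the $z_n$ and a complement of their sum in $Y_\beta$. We obtain $z_n=p_n\oplus r_n$, where $\bigoplus p_n$ is finite because $c$ is. By Lemma 2.1(d) there is an orthogonal sequence $(r'_n)$ below $d$ with $r'_n\sim r_n$.

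For $m<\omega$, put $k=\operatorname{cc}(w)\wedge\neg\bigvee_{n\ge m}\|w\preceq r_n\|$. Lemma 2.5 gives $kw\preceq p_n$ for all $n\ge m$, so $k=0$. By Lemma 2.4, $(r'_n)$ spreads $w$.

Thus for every $\alpha<\beta$, the element $Y_{[\alpha,\beta)}$ is not finite, and $w\preceq Y_{[\alpha,\beta)}$. If $\beta=\alpha+1$, this contradicts finiteness of $y_\alpha$. If $\beta$ is a limit, it contradicts Lemma 2.6. ∎

**Lemma 2.8.** *If $c\oplus d$ is finite in Lemma 2.2, then $c\sim P$ and $d\sim R$.*

*Proof.* We prove $c\wedge R_\alpha=0$ by induction. By (L8), every complement of $c\wedge R_\alpha$ in $R_\alpha$ is $\sim Q_\alpha$.

If $c\wedge R_\alpha=0$, then $R_\alpha\sim Q_\alpha$, and finite additivity gives $R_{\alpha+1}\sim Q_{\alpha+1}$. By (3), $c\wedge R_{\alpha+1}=0$.

At a limit $\beta$, the element $x=c\wedge R_\beta$ satisfies $x\wedge R_\alpha=0$ for all $\alpha<\beta$. By Lemma 2.1(b), $x\preceq R_{[\alpha,\beta)}$ for all these $\alpha$. So $x=0$ by Lemma 2.6.

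Hence $c\wedge R=0$ and $c\vee R=R\oplus P=c\oplus d$. Apply (L8) twice. ∎

**Proposition 2.9.** *If $a$ is finite and $a\approx b$, then $a\sim b$. In particular, $b$ is finite.*

*Proof.* Let $\tau$ consist of the pairs $(\bigoplus a_i,\bigoplus b_i)$ such that $a_i\sim b_i$ for all $i$ and at least one of the sums is finite. Both families are then thin, so both sums are finite by Lemma 2.7.

Suppose $\bigoplus b_i=c\oplus d$. Lemma 2.8 gives $b_i=p_i\oplus r_i$ with $P\sim c$ and $R\sim d$. Write $a_i=p'_i\oplus r'_i$ with $p_i'\sim p_i$ and $r'_i\sim r_i$. Then $P'\mathrel\tau P\sim c$ and $R'\mathrel\tau R\sim d$. By (Max), $\tau\subseteq{\sim}$.

Now consider the pairs $a\approx b$ such that $ha\sim hb$ for every $h\in B$ for which $ha$ or $hb$ is finite. They form an equivalence relation containing $\sim$. It satisfies (L7) because $\tau\subseteq{\sim}$. Hence it equals $\approx$. ∎

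### 2.4 Properly infinite elements

For each $a$ there is a largest $h=\operatorname{fin}(a)$ with $ha$ finite. Indeed, a witness to non-finiteness on a join of elements of $B$ restricts to a witness on one of them.

Call $a$ *properly infinite* if $\operatorname{fin}(a)a=0$. The element $(\neg\operatorname{fin}(a))a$ is always properly infinite. By Proposition 2.9, these notions are $\approx$-invariant.

**Lemma 2.10.** *A properly infinite element $a$ is the sum of an orthogonal sequence of copies of $a$. If $f\preceq a$ and $a\oplus f$ is defined, then $a\oplus f\approx a$.*

*Proof.* The first property implies the second for any element: write the $n$th copy as $f_n\oplus s_n$ with $f_n\approx f$, and shift the sequence $(f_n)$.

Take a maximal orthogonal family below $a$ whose members are each the sum of a sequence of copies of some nonzero element. Let $t$ be its sum. Regrouping, and using $\omega\times\omega\cong\omega$, gives $t=\bigoplus_{n}t_n$ with $t_n\approx t$. Write $a=t\oplus f$. By maximality, $f$ is finite.

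For $h=\|t\preceq f\|$, Proposition 2.9 shows that $ht$ is finite, so $ht=0$. Then $ha=hf$ is finite, so $ha=0$. By comparability, $f\preceq t$. Hence $a\approx t$, and $a=(t_0\oplus f)\oplus t_1\oplus\cdots$ is the required decomposition. ∎

**Proposition 2.11.** *The relation $\approx$ satisfies* (L6₂).

*Proof.* Let $a\approx c\oplus d$. By Lemma 2.3 we may work separately on the parts of a finite partition of $1$ in $B$. So we may assume, by symmetry, that $c\preceq d$, and that $a$ is either finite or properly infinite.

If $a$ is finite, then $a\sim c\oplus d$, and we are done.

Suppose $a$ is properly infinite. If $hd$ is finite, then so is $hc$, and so is $h(c\oplus d)$. To see the last claim, apply the successor step in the proof of Lemma 2.7, which uses only that the two summands are finite. Hence $ha=0$. Thus $d$ is properly infinite, and $a\approx d$ by Lemma 2.10.

Write $a=a_0\oplus a_1$ with $a_i\approx a$, and $a_0=c'\oplus s$ with $c'\approx c$. By Lemma 2.10, $s\oplus a_1\approx a_1\approx d$. ∎

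**Lemma 2.12.** *If $a\preceq b\preceq a$, then $a\approx b$.*

*Proof.* We may assume $b=a\oplus f$, and that $a$ is finite or properly infinite. In the second case apply Lemma 2.10. In the first, $b$ has a copy $b'\le a$. By Proposition 2.9, $b$ is finite and $b\sim b'$. Then (3) gives $b'=a=b$. ∎

**Lemma 2.13.** *Let $X$ be a set of properly infinite elements with $\operatorname{cc}(x)=h$ for all $x\in X$, and let $x_0\in X$. There are $z\le x_0$, a partition $(k_i)$ of $h$, and $x_i\in X$, such that $k_iz\approx k_ix_i$ for all $i$ and $z\preceq x$ for all $x\in X$.*

*Proof.* It suffices to find, below each nonzero $k_0\le h$, a nonzero $k$ and an $x\in X$ such that $kx$ is a $\preceq$-lower bound of $X$. We can then take a maximal disjoint family of such $k_i$, and add copies of the $k_ix_i$ chosen below $k_ix_0$.

For an infinite cardinal $\nu$, call $x$ *$\nu$-divisible* if it is $\approx$-equivalent to an orthogonal sum of $\nu$ copies of itself. By regrouping, this implies $\mu$-divisibility for all infinite $\mu\le\nu$.

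Choose the least $\nu$ for which there are $x\in X$ and $0\ne k\le k_0$ such that $lx$ is not $\nu$-divisible for any $0\ne l\le k$. Any infinite cardinal larger than $|L|$ has this property.

Suppose $kx\not\preceq y$ for some $y\in X$. Then $l=k\wedge\neg\|x\preceq y\|$ is nonzero, and $ly\preceq lx$. By Lemma 2.10 there is a maximal orthogonal family of copies of $ly$ below $lx$ having some infinite cardinality $\mu$. Let $s$ be a complement of its sum in $lx$. Since $ly\not\preceq s$, we can shrink $l$, keeping it nonzero, so that $ls\preceq ly$.

Absorbing $ls$ into one of the copies, we see that $lx$ is a sum of $\mu$ copies of $ly$. So $lx$ is $\mu$-divisible, and $\mu<\nu$. By minimality of $\nu$, some $l'y$ with $0\ne l'\le l$ is $\mu$-divisible. Then $l'y\approx l'x$, contradicting $l'\wedge\|x\preceq y\|=0$. ∎

### 2.5 The quotient

Let $S$ be a partial commutative monoid with its algebraic preorder. Write $X^\perp$ for the set of elements sharing no nonzero lower bound with any member of $X$. A *projection* is an endomorphism $p$ with $x\in p(x)+(pS)^\perp$ for all $x$, and $p^\perp$ denotes the complementary projection. Write $a\ll_{\rm rem}b$ if $a\le b$, and $b\le a+t$ always implies $b\le t$.

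By definition [GW, §3-1], $S$ is a *continuous dimension scale* if:

- **(M1)** $S$ has refinement and $\le$ is antisymmetric.
- **(M2)** Every nonempty subset has an infimum.
- **(M3)** For all $x,y$, some projection $p$ has $p(x)\le p(y)$ and $p^\perp(y)\le p^\perp(x)$.
- **(M4)** For all $x,y$, there is a largest projection $p$ with $p(x)\le p(y)$.
- **(M5)** Every element is $x+y$ with $x$ *directly finite* ($x+t=x$ implies $t=0$) and $y$ *purely infinite* ($2y=y$).
- **(M6)** If $a\ll_{\rm rem}b$ are purely infinite, there is a least purely infinite $x$ with $a\ll_{\rm rem}x$ and $x^\perp=b^\perp$.

We use three facts from [GW, §§2-3, 2-4, 2-5], valid under (M1).

1. A projection is determined by its range, which has the form $X^\perp$.
2. Under (M3), directly finite elements are cancellable.
3. Under (M3) and (M4), let $a\le b$ with $a$ purely infinite. Then $a\ll_{\rm rem}b$ if and only if $p(b)\not\le p(a)$ for every nonzero projection $p$ below the least projection fixing $b$.

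Take $S=L/{\approx}$, with $[a]+[b]=[a\oplus b]$. By Proposition 2.11, this is a partial commutative monoid whose algebraic preorder is induced by $\preceq$.

**(M1)** follows from Lemma 2.1(c), Proposition 2.11 and Lemma 2.12.

**(M3) and (M4).** By Lemma 2.3 and fact 1, the projections are exactly the maps $[a]\mapsto[ha]$ for $h\in B$. Apply Lemma 2.3(c).

**(M5).** Finite elements have directly finite classes, by (3) and Propositions 2.9 and 2.11. Properly infinite elements have purely infinite classes, by Lemma 2.10. This proves (M5). It also shows that an element with purely infinite class is properly infinite.

**(M6).** By fact 3, the set in question consists of the classes of the properly infinite $x$ such that
$$\operatorname{cc}(x)=\operatorname{cc}(b),\qquad a\preceq x,\qquad \operatorname{cc}(x)\wedge\|x\preceq a\|=0.$$
All these conditions can be checked on the parts of a partition of $\operatorname{cc}(b)$. So the element $z$ given by Lemma 2.13 satisfies them, and its class is least.

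**(M2).** Let $x_0\in X\subseteq L$. Choose maximal orthogonal families of nonzero elements, one below each $x\in X$, that have a common index set and are termwise $\approx$-equivalent. This gives decompositions $x=u_x\oplus s_x$ in which every $u_x$ is a copy of $u=u_{x_0}$, and the $s_x$ have no common nonzero $\preceq$-lower bound. Put $h=\operatorname{fin}(u)$.

Let $v$ be any $\preceq$-lower bound of $X$. For $k=h\wedge\|u\preceq v\|$, write $[kv]=[ku]+[w]$. Then $[ku]+[w]\le[ku]+[ks_x]$ for every $x$. Fact 2 gives $w\preceq s_x$ for every $x$, so $w=0$. By comparability, $hv\preceq hu$.

The elements $(\neg h)x$, for $x\in X$, are properly infinite and have $\operatorname{cc}$ equal to $\neg h$. Lemma 2.13 gives an element $z\le(\neg h)x_0$ whose class is the infimum of their classes. Hence $[hu\oplus z]$ is the infimum of the classes of $X$.

Thus $S$ is a continuous dimension scale, and [GW, Theorem C] gives the representation (1). Theorem 1 is proved. ∎

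## 3. Proof of Theorem 2

We build a space of Keller's type in a forcing extension where $\kappa$ is countable. The valuation depends on the generic filter, but its topology is unchanged by finite modifications of the filter. The vectors definable from this topology form a space that lies, up to isomorphism, in the ground model $V$. Since the conclusion is a statement about $V$, it is a theorem of ZFC.

### 3.1 The forcing

Let $\mathbb A$ be the poset of finite partial injections $\kappa\to\omega$.

Let $\mathbb D$ consist of the pairs $(s,\varphi)$, where $s$ is a finite partial function $\omega\to\omega$ and $\varphi:\omega\to[\omega]^{<\omega}$. Say that $(s',\varphi')$ extends $(s,\varphi)$ if $s'\supseteq s$, $\varphi'(n)\supseteq\varphi(n)$ for all $n$, and $s'(n)\notin\varphi(n)$ for all $n\in\operatorname{dom}s'\setminus\operatorname{dom}s$.

The generic function $d$ for $\mathbb D$ satisfies $d(n)\notin\varphi(n)$ for almost all $n$, for each ground-model $\varphi$. In particular, it eventually dominates every ground-model function $\omega\to\omega$. The generic filter consists of those $(s,\varphi)$ with $s\subseteq d$ and $d(n)\notin\varphi(n)$ for all $n\notin\operatorname{dom}s$.

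Let $\mathbb P$ be the finite-support iteration of $\mathbb A\times\mathbb D$ of length $\kappa^+$, with $\mathbb D$ reinterpreted at each stage. Here $\kappa^+$ is always computed in $V$. Let $G$ be generic. It yields injections $g_\xi:\kappa\to\omega$ and functions $d_\xi:\omega\to\omega$, for $\xi<\kappa^+$.

Each iterand is a union of $\kappa$ centred sets, so $\mathbb P$ has the $\kappa^+$-chain condition. Hence $\kappa^+$ remains uncountable, and every real of $V[G]$ appears at an intermediate stage. In particular:

$$\text{every }f:\omega\to\omega\text{ in }V[G]\text{ is eventually dominated by some }d_\xi.\tag{6}$$

A *finite modification* is a finite sequence of the following operations: composing one $g_\xi$ with a transposition of $\omega$, or changing one value $d_\xi(n)$.

**Lemma 3.1.** *Every finite modification comes from a generic filter $G'$ with $V[G']=V[G]$. Every condition of $\mathbb P$ belongs to some such $G'$.*

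*Proof.* Each operation is induced by an automorphism of the $\xi$th iterand that is coded in $V$. For $\mathbb D$, apply a transposition of $\omega$ to both $s(n)$ and $\varphi(n)$.

The later iterands are defined without reference to the generic sequence. The automorphism therefore extends to $\mathbb P$ by acting recursively on the names in later coordinates, and it leaves the other generic functions unchanged. This proves the first assertion.

Given a condition, treat the finitely many coordinates of its support in increasing order. At coordinate $\xi$, it evaluates to some $(q,(s,\varphi))$ under the filter modified so far. Finitely many changes to $g_\xi$ arrange $q\subseteq g_\xi$. Since $d_\xi(n)\notin\varphi(n)$ for almost all $n$, finitely many changes to $d_\xi$ put $(s,\varphi)$ in its generic filter. These changes do not affect earlier coordinates. ∎

### 3.2 A Keller space in $V[G]$

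Let $\Gamma=\bigoplus_{n<\omega}\mathbb Ze_n$, ordered by the sign of the last nonzero coefficient. The subgroups $\Gamma_m=\bigoplus_{n<m}\mathbb Ze_n$ are convex, and $(e_n)$ is cofinal in $\Gamma$.

In $V$, let $K_0=\mathbb Q(T)$, where $T$ consists of the indeterminates $t_n$ and $c_{\xi\alpha n}$, for $\xi<\kappa^+$, $\alpha<\kappa$ and $n<\omega$.

Any function $\gamma:T\to\Gamma$ defines a Gauss valuation $v_\gamma$ on $K_0$. The value of a nonzero polynomial is the least $\gamma$-weight of its monomials.

If $\gamma$ and $\gamma'$ differ at finitely many points, then $\gamma-\gamma'$ takes values in some $\Gamma_m$. Passing to the ordered group $\Gamma/\Gamma_m$ shows that $v_\gamma(a)-v_{\gamma'}(a)\in\Gamma_m$ for all $a\ne0$. Therefore **$v_\gamma$ and $v_{\gamma'}$ define the same topology**, with the sets $\{a:v_\gamma(a)>e_n\}$ as a base at $0$.

In $V[G]$, define
$$\gamma(t_n)=e_n,\qquad \gamma(c_{\xi\alpha n})=\begin{cases}-e_{d_\xi(n)}&\text{if }n=g_\xi(\alpha),\\0&\text{otherwise.}\end{cases}$$
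Let $(\widehat K,v)$ be the completion of $(K_0,v_\gamma)$. Put
$$H=\{x\in\widehat K^\omega:x_n^2t_n\to0\},\qquad\langle x,y\rangle=\sum_nx_ny_nt_n,\qquad N(x)=\min_nv(x_n^2t_n).$$

For $x_n\ne0$ we have $v(x_n^2t_n)\in e_n+2\Gamma$, and these cosets are distinct. So for $x\ne0$ the minimum is attained at a unique $n$, called the *type* of $x$, and $N(x)=v\langle x,x\rangle$. In particular, the form is anisotropic. We have
$$N(ax)=2v(a)+N(x),\qquad N(x+y)\ge\min(N(x),N(y)),\qquad 2v\langle x,y\rangle\ge N(x)+N(y).$$
Equality holds in the middle formula when $N(x)\ne N(y)$. The usual coordinatewise argument shows that $H$ is complete for the topology defined by $N$. So a series in $H$ converges whenever its terms tend to $0$.

The next lemma is Keller's argument [K, GK].

**Lemma 3.2.** *Orthogonal nonzero vectors have different types. Every topologically closed subspace $Z$ of $H$ satisfies $H=Z\oplus Z^\perp$.*

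*Proof.* If $x$ and $y$ both have type $n$, then $x_ny_nt_n$ has strictly smaller value than every other term of $\langle x,y\rangle$. So $\langle x,y\rangle\ne0$.

Let $(p_i)$ be a maximal orthogonal family of nonzero vectors in $Z$. Their types $n_i$ are distinct. For $x\in H$, put $x^{(i)}=\langle x,p_i\rangle\langle p_i,p_i\rangle^{-1}p_i$.

If $x^{(i)}\ne0$, then $N(x^{(i)})\ge N(x)$ and $N(x^{(i)})\notin\Gamma_{n_i}$. Once $n_i$ is so large that $N(x)\in\Gamma_{n_i}$, convexity shows that $N(x^{(i)})$ exceeds all of $\Gamma_{n_i}$. Hence $P_Zx=\sum_ix^{(i)}$ converges in $Z$, and $x-P_Zx$ is orthogonal to every $p_i$.

For $x\in Z$, maximality gives $x=P_Zx$. So $Z$ is the closure of the span of the $p_i$, and $x-P_Zx\perp Z$ for all $x\in H$. ∎

### 3.3 Descent to $V$

Let $E$ be the set of functions $T\to\Gamma$ that differ from $\gamma$ at finitely many points. Since each $g_\xi$ is injective, a finite modification changes $\gamma$ at only finitely many points. So it does not change $E$.

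By Lemma 3.1, two conditions cannot force opposite truth values for a statement about $E$ and parameters from $V$. Every such statement is therefore decided by the trivial condition.

Call an object of $V[G]$ *invariant* if it is definable from $E$ and parameters in $V$. As with ordinal definability, reflection makes this a first-order notion, using a predicate for $V$. It also provides a class function $F$, definable from $E$, that maps $V$ onto the invariant objects. Explicitly, $F(\theta,\phi,a)$ is the unique object satisfying $\phi(\cdot,a,E)$ in $V[G]_\theta$, if there is one, and is $\varnothing$ otherwise. By the preceding paragraph:

$$\text{every invariant subset of a set in }V\text{ belongs to }V.\tag{7}$$

The topology of $K_0$ is determined by $E$. Hence $\widehat K$, constructed by Cauchy sequences, is invariant as a topological field. So are $H$, its form and its topology, since $x\to0$ if and only if $\langle x,x\rangle\to0$.

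Let $K$ and $W$ be the sets of invariant elements of $\widehat K$ and $H$. Then $K$ is a field containing $K_0$. The set $W$ is a $K$-space with a $K$-valued anisotropic form, and it contains the standard unit vectors $\delta_n$.

Choose a set in $V$ whose image under $F$ contains $K\cup W$. Pull back $K$, $W$, equality, the algebraic operations and the form to this set. By (7), all the resulting relations lie in $V$. Taking quotients gives a structure in $V$ together with an invariant isomorphism onto $(K,W,\langle\cdot,\cdot\rangle)$. Identify the two structures. Then:

$$\text{a subset of }W\text{, or a family in }W\text{ indexed by a set in }V\text{, lies in }V\text{ if and only if it is invariant.}\tag{8}$$

**$W$ is orthomodular in $V$.** Let $U\in V$ be a closed subspace of $W$, and let $x\in W$. The topological closure $Z$ of the $\widehat K$-span of $U$ in $H$ is invariant. So $P_Zx\in W$. The vector $x-P_Zx$ is orthogonal to $U$. Every vector of $W$ orthogonal to $U$ is orthogonal to $Z$, so $P_Zx\in U^{\perp\perp}=U$.

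### 3.4 Sizes of orthogonal families

Let $U\in V$ be an infinite-dimensional closed subspace of $W$. Orthogonal families below consist of nonzero vectors.

**Upper bound.** By Lemma 3.2, every orthogonal family is countable in $V[G]$. So in $V$, every orthogonal family has cardinality at most $\kappa$.

**A countable maximal family.** No nonzero vector of $U$ is orthogonal to the projections on $U$ of all the $\delta_n$. Applying Gram–Schmidt to these projections gives a countable maximal orthogonal family in $U$. It is infinite because $U$ is infinite-dimensional.

**A family of cardinality $\kappa$.** In $V$, choose an orthogonal sequence $(b_n)$ in $U$. Since $N(b_n)\notin2\Gamma$, we have $v(1+\langle b_n,b_n\rangle)=\min(0,N(b_n))$. Put
$$p_n=\frac{t_n}{1+\langle b_n,b_n\rangle}\,b_n .$$
The sequence $(p_n)$ lies in $V$. The values $N(p_n)=2e_n+|N(b_n)|$ are positive, and $p_n\to0$.

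By (6), choose $\xi$ such that $N(p_n)<e_{d_\xi(n)}$ for almost all $n$. Let $A$ be the set of $\alpha<\kappa$ for which this inequality holds at $n=g_\xi(\alpha)$. It is cofinite in $\kappa$, so it lies in $V$. For $\alpha\in A$, put
$$u_\alpha=\sum_{n<\omega}c_{\xi\alpha n}\,p_n .$$
This series converges, because all its coefficients but one have value $0$.

The term with $n=g_\xi(\alpha)$ has negative $N$-value, and every other term has positive $N$-value. So $u_\alpha$ has the same type as $p_{g_\xi(\alpha)}$. By Lemma 3.2 and injectivity of $g_\xi$, the $u_\alpha$ have pairwise different types.

Nonzero multiples of different $u_\alpha$ therefore have different $N$-values. It follows that $N(u_\beta-w)\le N(u_\beta)$ for every finite $\widehat K$-linear combination $w$ of the $u_\alpha$ with $\alpha<\beta$. So $u_\beta$ lies outside the topological closure $Z_\beta$ of the span of these $u_\alpha$. The vectors
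$$y_\beta=u_\beta-P_{Z_\beta}u_\beta\qquad(\beta\in A)$$
are therefore nonzero and pairwise orthogonal.

This family is defined from $E$ and the ground-model parameters $\xi$, $A$ and $(p_n)$. By (8), it is a family in $W$ that lies in $V$. Its members are orthogonal to $U^\perp$, so they lie in $U$. Extending it in $V$ gives a maximal orthogonal family in $U$ of cardinality $\kappa$.

**Intermediate cardinalities.** Let $\aleph_0\le\lambda<\kappa$. Keep $\lambda$ members of this family, and add a countable maximal orthogonal family of their orthogonal complement in $U$.

Theorem 2 is proved. ∎

## 4. Proof of Theorem 3

**(a)** Take $W$ from Theorem 2 with $\kappa=\aleph_1$. Let $L$ be its lattice of closed subspaces, with the usual orthogonality. It is a complete orthomodular lattice, so (L1)–(L4) hold. A maximal orthogonal family of vectors in $a\in L$ expresses $a$ as an orthogonal sum of atoms.

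Let $\dim a\in\omega\cup\{\infty\}$ be the linear dimension, with all infinite values identified. Put $a\sim b$ when $\dim a=\dim b$. Axioms (L5) and (L7) are immediate.

For (L8), we have $x=a\cap(a\cap b)^\perp$ and $y=(a\vee b)\cap b^\perp$. Projection onto $b^\perp$ maps $x$ injectively into $y$. Projection onto $x$ is injective on $y$, since a vector of $y$ orthogonal to $x$ is orthogonal to both $a$ and $b$. Thus $x\sim y$.

For (L6), let $a\sim\bigoplus b_i$. The finite-dimensional case is clear. Otherwise, put $n_i=\dim b_i$, reading $\infty$ as $\aleph_0$. Then $\sum_in_i$ is $\aleph_0$ or $\aleph_1$. By Theorem 2, $a$ is an orthogonal sum of that many atoms. Group them into sets of sizes $n_i$.

So $L$ is an espalier. In it,
$$1=\bigoplus_{n<\omega}x_n=\bigoplus_{\alpha<\omega_1}y_\alpha$$
for suitable atoms $x_n$ and $y_\alpha$. Suppose there were a common refinement. For each $n$, exactly one $u_{n\alpha}$ would be nonzero. For each $\alpha$, exactly one $v_{n\alpha}$ would be nonzero. By (L5), $u_{n\alpha}\ne0$ if and only if $v_{n\alpha}\ne0$. This gives a bijection between $\omega$ and $\omega_1$, a contradiction.

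**(b)** Give $L\times\mathcal P(\omega_1)$ the componentwise order and orthogonality, using disjointness in the second factor. Put $(a,A)\sim(b,B)$ if either

- $\dim a=\dim b$ and $|A|=|B|$, or
- $\dim a+|A|=\dim b+|B|$ is finite.

This is an equivalence relation, and (L1)–(L5) and (L8) hold. To check (L6), work componentwise in the first case and group atoms in the second. So the structure is a pre-espalier.

All its atoms are equivalent. Therefore
$$(0,\omega)\sim^*(1,\varnothing)\sim^*(0,\omega_1).$$
However, $(0,\omega)\not\sim^*(0,\omega_1)$, because $\sim$ restricts to equipotence on the second factor. So $\sim^*$ is not transitive.

Every equivalence relation that contains $\sim$ and satisfies (L7) identifies $(0,\omega)$ with $(0,\omega_1)$. If it also satisfies (L5) and (L6₂), then it relates atoms only to atoms. Now $(0,\omega)$ is a countable sum of atoms and $(0,\omega_1)$ is not, so the relation fails (L6) for a countable family. Hence no extension of $\sim$ defines an espalier. By Theorem 1, the same argument applies to $\approx$. ∎
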